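\documentclass[preprint,a4paper,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\begin{frontmatter}

\title{On the circular chromatic number of subcubic graphs\\ with large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A circular $r$-coloring of a graph places its vertices on a circle of circumference $r$ so that adjacent vertices are at distance at least $1$. The least such $r$ is the circular chromatic number of the graph. By Brooks' Theorem, this number is at most $3$ for triangle-free subcubic graphs.

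Ne\v{s}et\v{r}il's Pentagon Problem asks whether a large girth brings this bound down to $5/2$. To our knowledge, no constant smaller than $3$ was known to be an upper bound, however large the girth. We show that such a constant exists: subcubic graphs with large enough girth have circular chromatic number at most $20/7$. The same holds for signed subcubic graphs. The proof extends the switching operation of signed graphs to the circle, and chooses a switching at random.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Ne\v{s}et\v{r}il asked in~\cite{nesetril} whether every cubic graph with large enough girth admits a homomorphism to the $5$-cycle. This question, known as the \textbf{Pentagon Problem}, is one of the best-known open problems on graph homomorphisms. It asks how close to bipartite a cubic graph must be when it locally looks like a tree. Without the degree condition, a large girth does not even bound the chromatic number. At the other extreme, graphs with large girth that exclude a fixed minor map to long odd cycles~\cite{ggh}.

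We approach this problem through signed graphs. We first recall the notions of coloring involved and what is known about them. We then explain how switching enters, and state our results.

\subsection{Circular colorings of graphs and signed graphs}\label{sub:def}

All graphs in this paper are finite and simple. A graph is \textit{subcubic} if its maximum degree is at most $3$. Its \textit{girth} is the length of a shortest cycle, and is infinite for a forest. We write $\T=\mathbb{R}/\mathbb{Z}$ for the circle of circumference $1$, and $\|x\|$ for the distance from $x\in\T$ to $0$.

After rescaling, a \textit{circular $r$-coloring} of a graph $G$, for $r\geq 2$, is a mapping $\psi:V(G)\to\T$ such that $\|\psi(v)-\psi(u)\|\geq 1/r$ for every edge $uv$. The \textit{circular chromatic number} $\chi_c(G)$, introduced by Vince~\cite{vince}, is the least $r$ for which such a coloring exists. We have $\chi_c(G)\leq p/q$ if and only if $G$ admits a homomorphism to the \textit{circular clique} $K_{p/q}$, whose vertices are $0,\dots,p-1$, with $i$ adjacent to $j$ when $q\leq |i-j|\leq p-q$. In particular, $K_{(2k+1)/k}$ is the cycle $C_{2k+1}$. We refer to the survey~\cite{zhu} for more background.

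A \textit{signed graph} $(G,\sigma)$ is a graph in which each edge $e$ carries a sign $\sigma(e)\in\{+,-\}$. Following Naserasr, Wang and Zhu~\cite{nwz}, a circular $r$-coloring of $(G,\sigma)$ must satisfy $\|\psi(v)-\psi(u)\|\geq 1/r$ on positive edges, and $\|\psi(v)-\psi(u)+\frac12\|\geq 1/r$ on negative edges. The least possible $r$ is denoted by $\chi_c(G,\sigma)$. When all edges are positive, it equals $\chi_c(G)$.

The parameter behind the Pentagon Problem is
$$\tau=\lim_{g\to\infty}\ \sup\{\chi_c(G): G \text{ is subcubic with girth at least } g\}.$$
A positive answer would give $\tau\leq 5/2$. On the negative side, $C_5$ cannot be replaced by $C_{11}$, by $C_9$, or by $C_7$, as shown respectively by Kostochka, Ne\v{s}et\v{r}il and Smol\'ikov\'a~\cite{kns}, by Wanless and Wormald~\cite{ww}, and by Hatami~\cite{hatami}. Together with Brooks' Theorem, this gives
$$7/3\leq\tau\leq 3.$$

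The known positive results concern relaxations of the problem. For subcubic graphs with large girth, Hatami and Zhu~\cite{hz} bounded the \emph{fractional} chromatic number by $8/3+o(1)$, and Kardo\v{s}, Kr\'al' and Volec~\cite{kkv} lowered this to $2.2978$. DeVos and \v{S}\'amal~\cite{ds} proved that girth $17$ guarantees a homomorphism to the Clebsch graph, which is triangle-free but $4$-chromatic. None of these results bounds $\tau$. Non-rigorous methods of statistical physics predict that random cubic graphs map to $C_5$~\cite{sgz}. However, as far as we know, the bound from Brooks' Theorem has not been improved, and the following weak form of the Pentagon Problem was open.

\begin{question}\label{q:main}
Is $\tau<3$? That is, do there exist $r<3$ and $g$ such that every subcubic graph with girth at least $g$ has a circular $r$-coloring?
\end{question}

\subsection{Switching signs vs.\ switching on the circle}\label{sub:switch}

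To \textit{switch} a vertex of a signed graph is to reverse the signs of its incident edges. By a lemma of Zaslavsky~\cite{zas82}, the only information that survives switching is the sign of each closed walk. Bensmail, Das, Nandi, Pierron, Sen and Sopena~\cite{source} exploit this freedom to map signed subcubic graphs to a signed Paley plus graph of order $6$. They switch a forest of edges to a convenient sign, and use the symmetries of the target to normalize the colors around it. They do not consider circular colorings. We also use switching, with the two signs replaced by the whole circle, in the language of gain graphs~\cite{zas89}.

An \textit{arc} of $G$ is an ordered pair of adjacent vertices. A \textit{gain function} assigns to each arc $(u,v)$ an element $\beta(u,v)\in\T$, with $\beta(v,u)=-\beta(u,v)$. \textit{Switching} $\beta$ by a mapping $\psi:V(G)\to\T$ produces the gain function
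$$\beta^\psi(u,v)=\beta(u,v)+\psi(v)-\psi(u).$$
Two gain functions are \textit{switching-equivalent} if one is obtained from the other in this way. Switching preserves the total gain of every closed walk, and any gain function can be switched to $0$ on the edges of a given forest.

A signature $\sigma$ defines a gain function $\beta_\sigma$, equal to $\frac12$ on positive edges and to $0$ on negative edges. Ordinary switching corresponds to mappings $\psi$ with values in $\{0,\frac12\}$. Since $\|x\|+\|x+\frac12\|=\frac12$ for all $x\in\T$, a circular coloring is itself a switching.

\begin{observation}\label{obs:switch}
A mapping $\psi$ is a circular $r$-coloring of $(G,\sigma)$ if and only if $\|\beta_\sigma^\psi(u,v)\|\leq\frac12-\frac1r$ for every arc $(u,v)$.
\end{observation}

\subsection{Our contribution}\label{sub:contribution}

Our main result answers Question~\ref{q:main} positively, for all signatures at once.

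\begin{theorem}\label{th:main}
There is an integer $g$ such that every signed subcubic graph $(G,\sigma)$ with girth at least $g$ satisfies $\chi_c(G,\sigma)\leq 20/7$. In particular, $\tau\leq 20/7$.
\end{theorem}

Thus all subcubic graphs with large girth map to $K_{20/7}$, a graph of order $20$ that is both triangle-free and $3$-colorable. We do not resolve the Pentagon Problem itself.

Since $\frac12-\frac7{20}=\frac3{20}$, Observation~\ref{obs:switch} shows that Theorem~\ref{th:main} is a special case of the next statement, which is proved in Section~\ref{sec:final}.

\begin{theorem}\label{th:gain}
There is an integer $g$ such that, for every subcubic graph $G$ with girth at least $g$ and every gain function $\beta$ on $G$, some switching $\psi$ satisfies $\|\beta^\psi(u,v)\|\leq 3/20$ for all arcs $(u,v)$.
\end{theorem}

We do not try to make the gain of each edge small directly. Because only closed walks matter, it is enough to represent the gains by real numbers whose \emph{average} along every long path is small. We produce such numbers by a random switching, bound their exponential moments along paths, and conclude with the Local Lemma.

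Several ingredients come from earlier work. The passage from cycles to colorings is the argument of Minty~\cite{minty} and of Goddyn, Tarsi and Zhang~\cite{gtz}. Cutting a $2$-factor at distant edges, and processing the resulting paths in random order, follows the work of Kaiser, King and Kr\'al'~\cite{kkk} on fractional total colorings. Our rounding rule, which feeds part of each rounding error into the next rounding, is inspired by dithered quantization~\cite{gs} and by Babai's nearest plane algorithm~\cite{babai}. We apply the Local Lemma with one event per path, as is done for nonrepetitive colorings~\cite{aghr}.

\section{Definitions, terminology, and preliminary results on lifts}\label{sec:prelim}

Paths are traversed in a given direction and may consist of a single vertex. We write $|P|$ for the number of edges of a path $P$. The \textit{distance} between two edges, or two paths, is the least distance between a vertex of one and a vertex of the other.

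A \textit{lift} of a gain function $\beta$ is a real function $y$ on the arcs such that $y(v,u)=-y(u,v)$ and such that $y$, taken modulo $1$, is switching-equivalent to $\beta$. For a walk $P$, we let $y(P)$ be the sum of $y$ over the arcs of $P$.

\begin{lemma}\label{lem:minty}
Let $a>0$ and $L\geq1$, let $G$ have girth greater than $L$, and let $y$ be a lift of $\beta$. If $y(P)\leq aL$ for every path $P$ with $L$ edges, then some switching $\psi$ satisfies $\|\beta^\psi(u,v)\|\leq a$ for all arcs $(u,v)$.
\end{lemma}

\begin{proof}
Let $C$ be a cycle of length $n$, traversed in either direction. Its $n$ subpaths with $L$ edges cover each of its arcs exactly $L$ times, so $y(C)\leq an$.

Give each arc $(u,v)$ the cost $a-y(u,v)$. Every cycle has nonnegative cost, and crossing an edge back and forth costs $2a$. Hence every closed walk has nonnegative cost, and we may define $\pi(v)$ as the least cost of a walk ending at $v$. Then $y(u,v)+\pi(v)-\pi(u)\leq a$ for every arc. Applying this to the reverse arc too, we get $|y(u,v)+\pi(v)-\pi(u)|\leq a$. It remains to switch $y \bmod 1$ by $\pi \bmod 1$.
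\end{proof}

We use two classical results. By Petersen's Theorem~\cite{petersen}, a cubic graph with at most two bridges has a perfect matching. By Haxell's Theorem~\cite{haxell}, given disjoint sets of at least $2\Delta$ vertices in a graph of maximum degree at most $\Delta$, some independent set contains one vertex from each of them.

\begin{lemma}\label{lem:decomp}
Let $D\geq1$ and $\Lambda=3\cdot2^{D+3}$. Every $2$-edge-connected subcubic graph $G$ with girth at least $\Lambda$ has two disjoint sets of edges $M$ and $R$ such that:
\begin{enumerate}[(i)]
\item $M$ is a matching;
\item any two edges of $R$ are at distance at least $D$;
\item every component of $G-M-R$ is a path with at most $\Lambda$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two copies of $G$, and join the two copies of each vertex of degree $2$. This gives a cubic graph with at most one bridge, which has a perfect matching. Its restriction $M$ to one copy covers all vertices of degree $3$ of $G$. Hence the components of $G-M$ are paths and cycles.

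Let $k=2^{D+3}$. Along each component of $G-M$, form successive disjoint blocks of $k$ consecutive edges until fewer than $k$ edges are left. Every cycle receives at least one block. Each edge of $G$ is at distance less than $D$ from fewer than $2^{D+2}$ other edges. By Haxell's Theorem, we can therefore pick one edge in each block so that (ii) holds. Let $R$ be the set of picked edges. A component of $G-M-R$ is then a path with at most $3(k-1)$ edges.
\end{proof}

We also need the Local Lemma in the following form, obtained from the general one~\cite{as} by giving each event twice its probability as a weight.

\begin{lemma}[Local Lemma]\label{lem:lll}
Consider a finite family of events. Assume that each event $A$ is mutually independent of all events outside a subfamily that contains $A$ and whose probabilities sum to at most $1/4$. Then, with positive probability, none of the events occurs.
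\end{lemma}

Most of the work goes into the following result, proved in Section~\ref{sec:random}.

\begin{theorem}\label{th:random}
There are absolute constants $\ell$ and $C$ with the following property. Let $L\geq1$, let $G$ be a $2$-edge-connected subcubic graph with girth at least $2(L+\ell)+2$, and let $\beta$ be a gain function on $G$. Then there are independent random variables, attached to vertices of $G$, and a random lift $y$ of $\beta$ such that:
\begin{enumerate}[(i)]
\item $|y(u,v)|\leq1$ for every arc $(u,v)$;
\item $y(u,v)$ is determined by the variables attached within distance $\ell$ of $\{u,v\}$;
\item for every vertex $w$ and every $\varepsilon\in\{-1,1\}$,
$$\sum_{P}0.166^{|P|}\ \E\, e^{12\varepsilon y(P)}\leq C,$$
where $P$ ranges over the paths that start at $w$ and have at most $L$ edges.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{th:random}}\label{sec:random}

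The construction involves a real number $\delta\in(0,1)$ and an integer $D\geq 1$. Both are absolute constants: $\delta$ is fixed in Lemma~\ref{lem:operator}, and $D$ at the end of this section. Let $\Lambda$, $M$ and $R$ be given by Lemma~\ref{lem:decomp}, and set
$$\ell=(\lfloor1/\delta\rfloor+2)\Lambda.$$
By the girth assumption, every ball of radius $L+\ell$ induces a tree.

We call the components of $G-M-R$ \textit{segments}, and we number the vertices of each segment from one end to the other. The segments form a forest. After a preliminary switching, we may thus assume that $\beta$ vanishes on their edges. If $vv'\in M$, then $v'$ is the \textit{partner} of $v$. Two partners lie in different segments.

\medskip

Give each segment $Q$ a \textit{time} $t_Q$, uniform in $[0,1]$, and a \textit{phase} $\varphi_Q$, uniform in $\T$. All these variables are independent, and we attach $(t_Q,\varphi_Q)$ to the first vertex of $Q$. A vertex of $Q$ is \textit{bound} if it has a partner in a segment $Q'$ with $t_{Q'}\leq t_Q-\delta$. It is \textit{free} otherwise. We denote these two \textit{statuses} by $\bullet$ and $\circ$, respectively. An edge of $M$ is \textit{active} if one of its ends is bound, and \textit{idle} if both are free.

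We process the segments by increasing time, and assign two real numbers $U(v)$ and $h(v)$ to every vertex $v$. Let $Q=v_1\dots v_n$ be the current segment. For $i=1,\dots,n$ in this order, define $U_i=U(v_i)$ as follows. If $v_i$ is free, then $U_i=0$. If $v_i$ is bound, with partner $v'\in Q'$, then $U_i$ is the number in $[-\frac12,\frac12)$ such that
\begin{equation}\label{eq:U}
U_i+\frac12\sum_{j<i}U_j\ \equiv\ \beta(v_i,v')+\varphi_{Q'}-\varphi_Q+h(v')\pmod 1.
\end{equation}
Here $h(v')$ is already defined, because $t_{Q'}<t_Q$. Then, with $U_{n+1}=0$, set
\begin{equation}\label{eq:h}
h(v_i)=\frac12\sum_{j<i}U_j+
\begin{cases}
U_i&\text{if $v_i$ is bound,}\\
\frac13U_{i+1}&\text{if $v_i$ is free.}
\end{cases}
\end{equation}
Informally, a bound vertex aligns itself with its partner, the rest of the segment follows it halfway, and a free predecessor anticipates a third of the move.

Let $\psi(v)=\varphi_Q+h(v)$ for $v\in Q$. By~\eqref{eq:U} and~\eqref{eq:h}, the gain function $\beta^\psi$ vanishes on active edges. We can therefore define a lift $y$, congruent to $\beta^\psi$, by the following rules:
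\begin{itemize}
\item on an edge $uv$ of a segment, $y(u,v)=h(v)-h(u)$;
\item on an active edge, $y=0$;
\item on an idle edge or an edge of $R$, $y$ is the representative of $\beta^\psi$ in $[-\frac12,\frac12)$ for one fixed direction of the edge, and its opposite for the other direction.
\end{itemize}

\begin{lemma}\label{lem:local}
The lift $y$ satisfies items (i) and (ii) of Theorem~\ref{th:random}.
\end{lemma}

\begin{proof}
Depending on the statuses of $v_i$ and $v_{i+1}$, the difference $h(v_{i+1})-h(v_i)$ equals
$$U_{i+1}-\tfrac12U_i,\qquad \tfrac13U_{i+2}-\tfrac12U_i,\qquad \tfrac23U_{i+1}\qquad\text{or}\qquad \tfrac13U_{i+2}.$$
This gives (i).

The values of $h$ on $Q$ are determined by $(t_Q,\varphi_Q)$, by the times of the segments joined to $Q$ by an edge of $M$, and by the phases and values of $h$ on those of them whose time is at most $t_Q-\delta$. This recursion has depth at most $\lfloor1/\delta\rfloor$. It thus involves only segments reached from $Q$ by crossing at most $\lfloor1/\delta\rfloor+1$ edges of $M$. These segments lie within distance $\ell$ of any vertex of $Q$, which gives (ii).
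\end{proof}

The point of the construction is that, near a path, the rounding errors $U(v)$ have a simple joint distribution.

\begin{lemma}\label{lem:indep}
Let $P$ be a path with at most $L$ edges. Conditionally on all the times, the variables $U(v)$, where $v$ ranges over the bound vertices of the segments met by $P$, are independent and uniform in $[-\frac12,\frac12)$.
\end{lemma}

\begin{proof}
Fix the times. Let $\mathcal{Q}$ be the smallest family of segments that includes those met by $P$ and, with each bound vertex, contains its partner. All segments of $\mathcal{Q}$ lie in the ball of radius $L+\ell$ around the first vertex of $P$. Hence, once these segments are contracted, the active edges between them form a forest. It follows that the differences $\varphi_{Q'}-\varphi_Q$ across these edges are independent and uniform in $\T$.

List the bound vertices of $\mathcal{Q}$ in the order in which they are processed. Each has its own active edge, and thus its own phase difference. By~\eqref{eq:U} and~\eqref{eq:h}, $U(v)$ is congruent to the phase difference of $v$ plus a function of the values of $U$ at earlier vertices of the list. By induction, these values depend only on earlier phase differences. So $U(v)$ is uniform conditionally on them.
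\end{proof}

We now compute exponential moments. For $U$ uniform in $[-\frac12,\frac12)$, $\lambda>0$ and $t\in[0,1]$, let
$$m_\lambda=\E\,e^{\pm12\lambda U}=\frac{\sinh(6\lambda)}{6\lambda}\qquad\text{and}\qquad s_\lambda=s_\lambda(t)=1-t+t\,m_\lambda.$$
Note that $1\leq s_\lambda\leq m_\lambda$, and that
\begin{equation}\label{eq:m}
m_{1/6}<1.176,\quad m_{1/3}<1.814,\quad m_{1/2}<3.34,\quad m_{2/3}<6.823,\quad m_1<33.62.
\end{equation}

Consider two vertices $v_k$ and $v_{k+d}$ of a segment, with $d\geq1$ and with respective statuses $X$ and $Y$. By~\eqref{eq:h},
\begin{equation}\label{eq:diff}
h(v_{k+d})-h(v_k)=\frac12\sum_{j=k}^{k+d-1}U_j+
\begin{cases}U_{k+d}&(Y=\bullet)\\ \frac13U_{k+d+1}&(Y=\circ)\end{cases}
\ -\ \begin{cases}U_k&(X=\bullet)\\ \frac13U_{k+1}&(X=\circ).\end{cases}
\end{equation}
We associate with this expression a product $F^{XY}_d(t)$. A bound vertex among $v_k$ and $v_{k+d}$ whose coefficient in~\eqref{eq:diff} is $\pm\lambda$ gives a factor $m_\lambda$. Any other index whose coefficient is $\pm\lambda\neq0$ gives a factor $s_\lambda(t)$, unless it is $k$ or $k+d$. The resulting values are as follows.

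\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
$XY$ & $F_1^{XY}$ & $F_d^{XY}$ for $d\geq2$\\
\hline
$\circ\circ$ & $s_{1/3}$ & $s_{1/6}\,s_{1/2}^{d-2}\,s_{1/3}$\\
\hline
$\circ\bullet$ & $m_{2/3}$ & $s_{1/6}\,s_{1/2}^{d-2}\,m_1$\\
\hline
$\bullet\circ$ & $m_{1/2}\,s_{1/3}$ & $m_{1/2}\,s_{1/2}^{d-1}\,s_{1/3}$\\
\hline
$\bullet\bullet$ & $m_{1/2}\,m_1$ & $m_{1/2}\,s_{1/2}^{d-1}\,m_1$\\
\hline
\end{tabular}
\end{center}

\noindent Set $F^*_d=m_1m_{1/2}^d$ for $d\geq0$. Then $F_d^{XY}(t)\leq F^*_d$ in all cases, and $F_0^*\geq 1$.

Let $P$ be a path with no edge in $R$. Its edges in $M$ divide it into \textit{pieces} $P_0,\dots,P_n$, each contained in a segment. Let $d_i=|P_i|$. Since $M$ is a matching, $d_i\geq1$ for $0<i<n$. If $t_0,\dots,t_n$ are the times of the corresponding segments, then they determine the number $\iota$ of idle edges of $P$. For $0<i<n$, they also determine the statuses $X_i$ and $Y_i$ of the two ends of $P_i$, listed by increasing index in their segment. The \textit{weight} of $P$ is
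$$W(P)=\Bigl(\prod_{i\in\{0,n\}}F^*_{d_i}\Bigr)\int_{[0,1]^{n+1}}e^{6\iota}\prod_{0<i<n}F^{X_iY_i}_{d_i}(t_i)\ dt_0\cdots dt_n.$$

\begin{lemma}\label{lem:moment}
Let $P$ be a path with at most $L$ edges, $j$ of which are in $R$. Let $P^0,\dots,P^j$ be the subpaths obtained by deleting these $j$ edges. Then, for $\varepsilon\in\{-1,1\}$,
$$\E\,e^{12\varepsilon y(P)}\leq e^{6j}\,W(P^0)\cdots W(P^j).$$
\end{lemma}

\begin{proof}
The segments met by $P$, and those containing partners of their vertices, all lie in a ball that induces a tree. In particular, the pieces of $P^0,\dots,P^j$ lie in pairwise distinct segments.

An active edge contributes $0$ to $y(P)$. An idle edge or an edge of $R$ contributes at most $\frac12$ in absolute value, hence a factor at most $e^6$ to $e^{12\varepsilon y(P)}$. A piece with at least one edge contributes the quantity~\eqref{eq:diff}, up to sign. By Lemma~\ref{lem:indep}, the conditional expectation of $e^{12\varepsilon y(P)}$ given all the times is thus at most the product of these factors $e^6$ and of one factor $m_\lambda$ for each bound vertex that has a coefficient $\pm\lambda\neq0$ in one of the expressions~\eqref{eq:diff}.

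Now condition only on the times of the segments met by $P$. This determines the statuses of the ends of the edges of $M$ on $P$. Every other vertex of these segments either has no partner, or has its partner in a segment not met by $P$. Distinct such vertices lead to distinct segments, again because we are in a tree. Their statuses are therefore independent, and such a vertex is bound with probability at most $t$ when its own segment has time $t$.

Consequently, given the statuses $X$ and $Y$ of its ends, a piece with $d\geq1$ edges contributes on average at most $F_d^{XY}(t)$. If the vertex $v_{k+d+1}$ in~\eqref{eq:diff} does not exist, its factor is $1$, and this bound still holds. For the first and last pieces of each $P^i$, we use the bound $F^*_d$, which is valid for all statuses.

It remains to average over the times of the segments met by $P$. The paths $P^0,\dots,P^j$ involve disjoint sets of these times, so the average splits into the claimed product.
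\end{proof}

Our next goal is to sum the weights, with a factor $\frac16$ per edge. We first sum over the two directions and over the length of one piece, including the factor for the edge of $M$ that follows it. This gives the functions
$$K_{XY}(t)=K_{YX}(t)=\frac16\sum_{d\geq1}6^{-d}\bigl(F_d^{XY}(t)+F_d^{YX}(t)\bigr).$$
The series converge because $s_{1/2}<6$. With $S=1/(6-s_{1/2})$, the table yields
\begin{equation}\label{eq:K}
\begin{gathered}
K_{\circ\circ}=\frac{s_{1/3}\,(1+s_{1/6}\,S)}{18},\qquad\quad
K_{\bullet\bullet}=\frac{m_{1/2}\,m_1\,S}{3},\\[4pt]
K_{\circ\bullet}=\frac{m_{2/3}+m_1\,s_{1/6}\,S+6\,m_{1/2}\,s_{1/3}\,S}{36}.
\end{gathered}
\end{equation}
The following lemma contains the main numerical verification of the proof.

\begin{lemma}\label{lem:riccati}
There is a smooth function $\rho:[0,1]\to[0,\infty)$ with $\rho(0)=0$ such that, on $[0,1]$,
$$\rho'>K_{\circ\circ}+2K_{\circ\bullet}\,\rho+K_{\bullet\bullet}\,\rho^2.$$
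\end{lemma}

\begin{proof}
The three functions in~\eqref{eq:K} are power series in $t$ with nonnegative coefficients, so they are convex on $[0,1]$. At $t=0$, we have $s_\lambda=1$ and $S=\frac15$. At $t=1$, we have $s_\lambda=m_\lambda$ and $S<0.376$. Evaluating~\eqref{eq:K} at these two points with~\eqref{eq:m}, and writing $u=1-t$, we obtain
$$K_{\circ\circ}\leq0.067u+0.146t,\qquad K_{\circ\bullet}\leq0.49u+0.99t,\qquad K_{\bullet\bullet}\leq7.5u+14.1t.$$
Let $c=0.07$. Since $c=c(u+t)^3$, it follows that
\begin{multline*}
c-\bigl(K_{\circ\circ}\,u^2+2cK_{\circ\bullet}\,tu+c^2K_{\bullet\bullet}\,t^2\bigr)\\
\geq u\,(0.003u^2-0.0046tu+0.03465t^2)+0.00091t^3.
\end{multline*}
The quadratic form in parentheses has negative discriminant, so the right-hand side is positive on $[0,1]$. By compactness, there is $b>1$ such that
$$cb>K_{\circ\circ}\,(b-t)^2+2cK_{\circ\bullet}\,t(b-t)+c^2K_{\bullet\bullet}\,t^2$$
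on $[0,1]$. Dividing by $(b-t)^2$ shows that $\rho(t)=ct/(b-t)$ is as required.
\end{proof}

For a pair $f=(f_\bullet,f_\circ)$ of continuous functions on $[0,1]$, define a pair $\K f$ by
$$(\K f)_X(t)=K_{X\bullet}(t)\int_0^tf_\circ+K_{X\circ}(t)\int_t^1f_\bullet+e^6K_{X\circ}(t)\int_{[t-\delta,t+\delta]\cap[0,1]}f_\circ .$$
The three terms correspond to the three ways in which a path can leave a segment of time $t$ that it entered at a vertex of status $X$:
\begin{itemize}
\item it leaves from a bound vertex, and enters an earlier segment at a free vertex;
\item it leaves from a free vertex, and enters a later segment at a bound vertex;
\item it crosses an idle edge, and enters a segment of nearly the same time at a free vertex.
\end{itemize}
We denote by $\mathbf 1$ the constant pair $(1,1)$, and by $\|f\|_\infty$ the largest absolute value taken by $f_\bullet$ or $f_\circ$.

\begin{lemma}\label{lem:operator}
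We can choose $\delta\in(0,1)$ so that $\sum_{n\geq0}\|\K^n\mathbf1\|_\infty<\infty$.
\end{lemma}

\begin{proof}
Take $\rho$ from Lemma~\ref{lem:riccati}. Choose $\eta>0$ so that its inequality remains strict when $\eta\rho$ is added to the right-hand side. Let
$$J(t)=\exp\Bigl(-\int_0^t(K_{\circ\bullet}+K_{\bullet\bullet}\,\rho+\eta)\Bigr)\qquad\text{and}\qquad I=\rho J,$$
and set $f_\bullet=-J'$ and $f_\circ=I'$. Then
\begin{align*}
f_\bullet&=(K_{\circ\bullet}+K_{\bullet\bullet}\,\rho+\eta)\,J\ >\ K_{\bullet\bullet}\,I+K_{\bullet\circ}\,J,\\
f_\circ&=(\rho'-K_{\circ\bullet}\,\rho-K_{\bullet\bullet}\,\rho^2-\eta\rho)\,J\ >\ K_{\circ\bullet}\,I+K_{\circ\circ}\,J.
\end{align*}
In particular, both functions are positive. Moreover, $\int_0^tf_\circ=I(t)$ and $\int_t^1f_\bullet\leq J(t)$. Hence the sum of the first two terms of $(\K f)_X$ is smaller than $f_X$ everywhere on $[0,1]$.

The third term tends uniformly to $0$ with $\delta$. By compactness, we can thus fix $\delta$ and $\kappa<1$ so that $\K f\leq\kappa f$. The operator $\K$ is linear and monotone, and $\mathbf1$ is at most a constant multiple of $f$. So $\|\K^n\mathbf1\|_\infty=O(\kappa^n)$.
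\end{proof}

From now on, $\delta$ has this value. It depends on none of $D$, $L$ and $G$.

\begin{lemma}\label{lem:sum}
There is a constant $C_0$, independent of $D$, $L$ and $G$, such that, for every vertex $w$,
$$\sum_P6^{-|P|}\,W(P)\leq C_0,$$
where $P$ ranges over the paths that start at $w$ and have no edge in $R$.
\end{lemma}

\begin{proof}
Such a path is determined by the lengths of its pieces and by their directions within their segments. Its weight is a function of the same data. We may thus bound the sum by summing over all sequences of lengths and directions. Let $A=2\sum_{d\geq0}6^{-d}F_d^*$, which is finite. The paths with a single piece contribute at most $A$.

Consider the paths with pieces $P_0,\dots,P_n$, where $n\geq1$. Summing over $P_n$ gives a factor at most $A$. Next, for $i=n-1,\dots,1$ in this order, integrate over $t_{i+1}$ and sum over the length and the direction of $P_i$. Include at this step the factor $\frac16$ for the edge of $M$ that follows $P_i$, and the factor $e^6$ when that edge is idle.

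Suppose that $P_i$ is entered at a vertex of status $X$ and left from a vertex of status $Y$. Its two directions give the factors $F_{d_i}^{XY}$ and $F_{d_i}^{YX}$, so the sum produces $K_{XY}(t_i)$. By the definition of $\K$ and by induction, the result of step $i$ is at most $A\,(\K^{n-i}\mathbf1)_X(t_i)$.

Finally, the first edge of $M$ gives a factor at most $e^6$, and summing over $P_0$ gives a factor at most $A$. We can therefore take
$$C_0=A+e^6A^2\sum_{n\geq1}\|\K^{n-1}\mathbf1\|_\infty.\qedhere$$
\end{proof}

It remains to account for the edges of $R$.

\begin{proof}[Proof of Theorem~\ref{th:random}]
Note that $6\cdot0.166=0.996$, and choose $D$ so that
$$e^6C_0\cdot0.996^D\leq\tfrac12.$$
This fixes $\Lambda$ and $\ell$. Items (i) and (ii) hold by Lemma~\ref{lem:local}.

For (iii), consider the paths starting at $w$ that have $j$ edges in $R$, and split them into $P^0,\dots,P^j$ as in Lemma~\ref{lem:moment}. Every vertex is incident to at most one edge of $R$, so $P^i$ determines the first vertex of $P^{i+1}$. For $0<i<j$, the path $P^i$ joins two edges of $R$, and thus has at least $D$ edges. Hence $0.166^{|P^i|}\leq0.996^D\cdot6^{-|P^i|}$ for these indices. By Lemmas~\ref{lem:moment} and~\ref{lem:sum}, the sum in (iii) is at most
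$$C_0+\sum_{j\geq1}e^{6j}\,C_0^2\,(0.996^DC_0)^{j-1}\ \leq\ C_0+2e^6C_0^2.$$
We take this number as $C$.
\end{proof}

\section{Proof of Theorem~\ref{th:gain}}\label{sec:final}

Let $\ell$ and $C$ be given by Theorem~\ref{th:random}, and let $\mu=e^{-1.8}/0.166$. Since $e^{-1.8}<0.1653$, we have $\mu<1$. Fix an integer $L\geq1$ such that
\begin{equation}\label{eq:L}
3\cdot2^{2\ell}\,(L+1)\cdot e^{48(\ell+1)}\,C^2\,\mu^L\leq\tfrac14,
\end{equation}
and set $g=2(L+\ell)+2$. Suppose that the theorem fails for this $g$, and let $(G,\beta)$ be a counterexample with as few vertices as possible.

\begin{lemma}\label{lem:connected}
$G$ is $2$-edge-connected.
\end{lemma}

\begin{proof}
By minimality, $G$ is connected, and it clearly has an edge. If $uv$ is a bridge, then both components of $G-uv$ have a suitable switching. Adding a constant to the switching of one component changes no gain inside that component. With the right constant, the gain of $uv$ becomes $0$, a contradiction.
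\end{proof}

We can thus take the random lift $y$ provided by Theorem~\ref{th:random}. For a path $P$ with exactly $L$ edges, let $A_P$ be the event that $y(P)>3L/20$.

\begin{lemma}\label{lem:through}
For every vertex $w$, the probabilities of the events $A_P$ with $w\in V(P)$ sum to at most $e^{48(\ell+1)}\,C^2\mu^L$.
\end{lemma}

\begin{proof}
Since $12\cdot\frac3{20}=1.8$, Markov's inequality gives
$$\Pr(A_P)\leq e^{-1.8L}\ \E\,e^{12y(P)}=\mu^L\cdot0.166^L\ \E\,e^{12y(P)}.$$
Split $P$ at $w$ into two paths $P_1$ and $P_2$, both directed away from $w$, so that $y(P)=y(P_2)-y(P_1)$. Obtain $P_i'$ from $P_i$ by removing its first $\ell+1$ edges, or all of its edges if it has fewer. By item (i) of Theorem~\ref{th:random}, we have $|y(P_i)-y(P_i')|\leq\ell+1$.

As the girth exceeds $2L$, the path $P$ is a shortest path. So, if both $P_1'$ and $P_2'$ have an edge, then they are at distance $2\ell+2$. By item (ii), $y(P_1')$ and $y(P_2')$ are therefore independent. Hence
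\begin{align*}
\E\,e^{12y(P)}&\leq e^{24(\ell+1)}\ \E\,e^{-12y(P_1')}\ \E\,e^{12y(P_2')}\\
&\leq e^{48(\ell+1)}\ \E\,e^{-12y(P_1)}\ \E\,e^{12y(P_2)}.
\end{align*}
We now write $0.166^L=0.166^{|P_1|}\cdot0.166^{|P_2|}$, sum over all pairs $(P_1,P_2)$, and apply item (iii) twice.
\end{proof}

By item (ii) of Theorem~\ref{th:random}, the event $A_P$ is mutually independent of all events $A_{P'}$ such that $P'$ is at distance more than $2\ell$ from $P$. Every other path $P'$, including $P$ itself, passes through a vertex within distance $2\ell$ of $P$. There are at most $3\cdot2^{2\ell}(L+1)$ such vertices. By Lemma~\ref{lem:through} and~\eqref{eq:L}, the probabilities of the corresponding events sum to at most $\frac14$.

Lemma~\ref{lem:lll} now provides a lift $y$ with $y(P)\leq3L/20$ for every path $P$ with $L$ edges. By Lemma~\ref{lem:minty}, some switching of $\beta$ has all its gains within $3/20$ of $0$. This contradicts the choice of $(G,\beta)$, and proves Theorem~\ref{th:gain}, hence also Theorem~\ref{th:main}.\qed

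\section{Conclusion}\label{sec:conclusion}

We have shown that a large girth keeps the circular chromatic number of subcubic graphs bounded away from $3$, whatever the signature (Theorem~\ref{th:main}), and even for arbitrary gains on the circle (Theorem~\ref{th:gain}). The known bounds are now
$$7/3\leq\tau\leq20/7.$$

The Pentagon Problem remains open. The argument of Section~\ref{sec:final} uses nothing about the lift beyond the three properties in Theorem~\ref{th:random}. Any local random lift with better exponential moments would therefore lower the bound. The coefficients $\frac12$ and $\frac13$ in~\eqref{eq:h} were chosen to keep the computations short, but we expect that a different rule is needed to approach $5/2$. A natural intermediate goal is $8/3$, which corresponds to homomorphisms to the Wagner graph.

The girth required by our proof is huge, and it would be interesting to find the least girth that guarantees a bound smaller than $3$. Finally, we do not know whether signs matter in the limit, that is, whether the analogue of $\tau$ for signed graphs, or for arbitrary gain functions, equals $\tau$.

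\end{document}
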